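\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\gep}{\varepsilon}
\newcommand{\thebox}{{\Lambda_N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bk}[1]{\langle#1\rangle}

\begin{document}
\title{A note on wetting by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Caputo and Velenik that weak pinning
does not bind an interface to a hard wall, for the continuous SOS model in every
dimension and for the massless Gaussian model in dimension $2$. The only result
we quote is the FKG inequality. The thresholds are explicit. Since no Gaussian
computation is made, the two-dimensional proof also covers convex interactions
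with bounded second derivative.
\end{abstract}
\maketitle

\section{Introduction}
A hard wall pushes a gradient field away from itself \cite{BDG}, while a reward
for touching height $0$ tends to localize the field \cite{DMRR}. When both are
present, one speaks of a wetting transition if the contacts with the wall have
positive density for a large reward and zero density for a small one. The first
property is elementary, but the second depends on the model. It fails for the
Gaussian field in dimensions $3$ and higher \cite{BDZ,GL}. Chalker
\cite{Chalker} established it for the discrete SOS model, and Caputo and Velenik
\cite{CV} for the continuous SOS model in every dimension and for the Gaussian
field in dimension $2$; see \cite{Ve06} for a review. The proof in \cite{CV}
compares two events through a piecewise shift of the field, after an expansion
over two nested sets of low sites. In the Gaussian case it also needs a bound on
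the mean height next to a pinned site, which it takes from
\cite[Lemma~2.1]{DMRR}. The shortest way we know to obtain such a bound is to
raise the boundary condition, using FKG, until the wall is no longer felt, and
then to estimate Gaussian means and variances by the random walk representation;
see \cite[Section~2.1.1]{Ve09}, where the argument is credited to
\cite[Lemma~4.4]{Gi}.

In this note we simplify both halves of that proof. First, the comparison of
events is replaced by one integration by parts, which bounds the weight of $k+1$
contacts by the weight of $k$ contacts times the force on the pinned sites. This
settles the SOS model at once, since there the force is bounded. The identity is
an infinitesimal form of Chalker's shift, and an analogue of the contact theorem
for fluids at a hard wall \cite{HBL}. Second, we bound the force in dimension
$2$ without any potential theory. We keep from \cite{Gi,Ve09} the idea of
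lifting the field off the wall, but we lift it by a uniform external field on a
torus. Translation invariance and the Cauchy--Schwarz inequality, applied to a
pair of opposite shifts as in proofs of the Mermin--Wagner theorem \cite{Pf},
then take the place of the random walk estimates.

\section{Results}
Let $\thebox\subset\bbZ^d$ be a cube with $N^d$ sites. The heights $\phi_x$
belong to $\bbR^+=[0,\infty)$ for $x\in\thebox$ and vanish outside $\thebox$.
Given an even function $\Psi$, the energy is
$$
H_N(\phi)=\sum_{\bk{x,y}\cap\thebox\neq\emptyset}\Psi(\phi_x-\phi_y)\,,
$$
the sum being over nearest neighbour bonds. We describe the pinning by a finite
measure $\lambda$ on $\bbR^+$, and consider the probability measure
$$
\mu_N^\lambda(\mathrm d\phi)=\frac{e^{-H_N(\phi)}}{Z_N^\lambda}
\prod_{x\in\thebox}\bigl(\mathrm d\phi_x+\lambda(\mathrm d\phi_x)\bigr)
\qquad\text{on }(\bbR^+)^\thebox .
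$$
Thus $Z_N^0$ is the partition function with the wall alone. The two models of
\cite{CV} are the following.
\begin{itemize}
\item \emph{Square well}, with $a,b>0$. Here
$\lambda(\mathrm ds)=(e^b-1)1_{\{s\leq a\}}\dd s$, and $\nu_N$ is the number of
sites $x\in\thebox$ with $\phi_x\leq a$.
\item \emph{$\delta$-pinning}, with $\gep>0$. Here $\lambda=\gep\delta_0$, and
$\nu_N$ is the number of sites $x\in\thebox$ with $\phi_x=0$.
\end{itemize}
In both models the density of contacts is
$\rho=\lim_{N}N^{-d}\mu_N^\lambda(\nu_N)$.

\begin{thm}\label{thm_well}
Consider the square well with $\Psi(s)=\abs s$ and $d\geq1$. Assume that
$ae^b<(2d)^{-1}$. There are $C_1,C_2>0$, depending only on $a,b,d$, such that
\begin{equation}\label{eq_tail}
\mu_N^\lambda(\nu_N>M)\leq e^{-C_2M}
\qquad\text{for all $N$ and all }M>C_1N^{d-1}.
\end{equation}
Moreover $\rho=0$.
\end{thm}

\begin{thm}\label{thm_delta}
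Consider $\delta$-pinning, and assume one of the following:
\begin{enumerate}
\item $\Psi(s)=\abs s$, $d\geq1$ and $\gep<(2d)^{-1}$;
\item $\Psi$ is even and $C^2$, with $0\leq\Psi''\leq c$ and
$\Psi(s)/s\to\infty$ as $s\to\infty$; $d=2$ and $\gep<(10c+13)^{-1}$.
\end{enumerate}
Then \eqref{eq_tail} holds, with positive constants depending only on $\gep,d$
in case \textup{(1)} and only on $\gep,c$ in case \textup{(2)}. Moreover
$\rho=0$.
\end{thm}

These statements contain Theorems~2.1 and~2.2 of the arXiv version of \cite{CV}.
There, case (1) requires $\gep<e^{-2d}$, and case (2) concerns
$\Psi(s)=\frac12s^2$ and $\gep$ below an unspecified $\gep_0$. We obtain
$\gep_0=1/23$. Since $\rho>0$ for strong pinning \cite[Section~2]{CV}, there is
a wetting transition.

\medskip\noindent
{\bf Remark:} An extension of the Gaussian case to uniformly convex $\Psi$ is
stated in a remark of \cite{CV}, but the proof given there relies on a lemma
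about the Gaussian field. We do not know of an earlier written proof of this
extension, which is included in case (2).

\section{Proof of Theorem~\ref{thm_well}}\label{sec_well}
Until the last paragraph of this section, $\Psi$ and $\lambda$ may be as in
either theorem. For $\Psi(s)=\abs s$ we read $\Psi'$ as the sign function. In
all cases $\Psi$ grows at least linearly and $\Psi'$ at most linearly, so the
integrals below converge. Throughout this section, heights are integrated over
$\bbR^+$.

Freeze the heights on a set $A\subset\thebox$, and put $D=\thebox\setminus A$.
The force exerted by $D$ on a site $y\notin D$ is
$$
S_y=\sum_{x\in D,\;x\sim y}\Psi'(\phi_x-\phi_y)\,.
$$
It vanishes unless $y$ lies in $A$ or is one of the $n=2dN^{d-1}$ outer
neighbours of $\thebox$. Because $\Psi'$ is odd, the bonds inside $D$ cancel in
$\sum_{x\in D}\partial H_N/\partial\phi_x$, and this sum equals
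$\sum_{y\notin D}S_y$. On the other hand,
$\int_0^\infty(\partial H_N/\partial\phi_x)\,e^{-H_N}\dd\phi_x$ is the value of
$e^{-H_N}$ at $\phi_x=0$. Hence
\begin{equation}\label{eq_contact}
\sum_{x\in D}\int e^{-H_N}\,\delta_0(\mathrm d\phi_x)
\prod_{u\in D\setminus\{x\}}\mathrm d\phi_u
=\sum_{y\notin D}\int S_y\,e^{-H_N}\prod_{u\in D}\mathrm d\phi_u\,.
\end{equation}

\begin{lem}\label{lem_Z}
Let $\kappa,K>0$ satisfy $\theta:=\kappa K<1$, and suppose that
\begin{enumerate}
\item[(a)] $\int e^{-H_N}\lambda(\mathrm d\phi_x)\leq
\kappa\,e^{-H_N}|_{\phi_x=0}$ for each $x\in\thebox$, whatever the other
heights;
\item[(b)] for every $A$, all frozen heights in the support of $\lambda$ and
every $y\notin D$, the mean of $S_y$ under the probability measure proportional
to $e^{-H_N}\prod_{u\in D}\mathrm d\phi_u$ is at most $K$.
\end{enumerate}
Then $Z_N^\lambda\leq(1-\theta)^{-n}Z_N^0$.
\end{lem}

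\begin{proof}
Expanding the product gives $Z_N^\lambda=\sum_kz_k$, where $z_0=Z_N^0$ and
$$
z_k=\sum_{\abs A=k}\int e^{-H_N}\prod_{u\in A}\lambda(\mathrm d\phi_u)
\prod_{u\in\thebox\setminus A}\mathrm d\phi_u\,.
$$
A set of $k+1$ sites can be written in $k+1$ ways as $A\cup\{x\}$ with
$\abs A=k$. Apply (a) to the site $x$, then \eqref{eq_contact} to the sum over
$x$, and then (b) to the at most $k+n$ non-zero forces. This yields
$$
(k+1)\,z_{k+1}\leq\kappa K\,(k+n)\,z_k\,.
$$
Therefore $z_k\leq\binom{n+k-1}{k}\theta^kz_0$, and these bounds sum to
$(1-\theta)^{-n}z_0$.
\end{proof}

The lemma implies the conclusions of both theorems. Indeed, let $\lambda'$ be
obtained from $\lambda$ by changing $b$ to $b+t$, or $\gep$ to $\gep e^t$. The
assumptions of the theorems are strict inequalities, so $\lambda'$ still
satisfies them for some $t>0$. Once the lemma is shown to apply to $\lambda'$,
with some $\theta<1$ independent of $N$, we have
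$$
\mu_N^\lambda\bigl(e^{t\nu_N}\bigr)=Z_N^{\lambda'}/Z_N^\lambda
\leq Z_N^{\lambda'}/Z_N^0\leq(1-\theta)^{-2dN^{d-1}}.
$$
Markov's inequality gives \eqref{eq_tail} with $C_2=t/2$ and
$C_1=4d\,t^{-1}\abs{\log(1-\theta)}$. Jensen's inequality gives
$\mu_N^\lambda(\nu_N)=O(N^{d-1})$, and so $\rho=0$. It remains only to check the
hypotheses of Lemma~\ref{lem_Z} under the assumptions of each theorem.

Let $\Psi(s)=\abs s$. Then $S_y\leq2d$, so (b) holds with $K=2d$. Moving
$\phi_x$ from $0$ to $s$ lowers $H_N$ by at most $2ds$, so for the square well
(a) holds with $\kappa=(e^b-1)\int_0^ae^{2ds}\dd s$. Thus
$\theta=(e^b-1)(e^{2da}-1)$. The assumption $2da<e^{-b}$ gives
$e^{-2da}\geq1-2da>1-e^{-b}$, which is equivalent to $\theta<1$. This proves
Theorem~\ref{thm_well}.\qed

\section{Proof of Theorem~\ref{thm_delta}}
For $\delta$-pinning, (a) holds with $\kappa=\gep$. In case (1) we again take
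$K=2d$, and the proof is complete.

In case (2), the measure in (b) is the Gibbs measure $\mu_D^+$ on $(\bbR^+)^D$
with zero heights outside $D$ and no pinning. After a translation we may assume
$y=0$, so the theorem follows from the next lemma.

\begin{lem}\label{lem_force}
Let $\Psi$ be as in case \textup{(2)}. For every finite
$D\subset\bbZ^2\setminus\{0\}$, one has $\mu_D^+(S_0)\leq10c+13$.
\end{lem}

We use the FKG inequality in the following form \cite{FKG,Pr}. If a probability
measure $\mu$ on $(\bbR^+)^D$ has a density $e^{-W}$ with
$W(\phi\vee\psi)+W(\phi\wedge\psi)\leq W(\phi)+W(\psi)$, then
$\mu(fg)\geq\mu(f)\mu(g)$ for all non-negative, non-decreasing $f$ and $g$. This
applies to $\mu_D^+$ because $\Psi$ is convex.

\begin{proof}
Write $\abs z$ for the supremum norm. Choose $R\geq2$ with
$D\subset\{\abs z<R\}$, and make $\{\abs z\leq R\}$ into a torus $\bbT$. We work
on the space of all $\phi\in\bbR^\bbT$ with $\phi_0=0$, \emph{with no wall}. Let
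$\bar\phi$ be the average of $\phi$ over $\bbT$, let $\gamma=8c+12$, and set
$$
U_z(\phi)=\sum_{\bk{u,v}\subset\bbT}\Psi(\phi_u-\phi_v)
-\gamma\,(\bar\phi-\phi_z)\,,\qquad z\in\bbT\,.
$$
The integral $Z=\int e^{-U_z}\dd\phi$ is finite since $\Psi$ is superlinear. It
does not depend on $z$: the linear map $\phi\mapsto\phi_{\cdot+z}-\phi_z$ turns
$U_0$ into $U_z$, and it preserves Lebesgue measure because it has finite order.
Define
$$
Q(\mathrm d\phi)=Z^{-1}e^{-U_0(\phi)}\dd\phi\,,\qquad
S=\sum_{u\sim0}\Psi'(\phi_u)\,.
$$
We shall prove that
\begin{equation}\label{eq_three}
\mu_D^+(S_0)\leq Q(S\mid\phi\geq0)\,,\qquad
Q(e^S)\leq e^{2c+\gamma}\,,\qquad
Q(\phi\geq0)\geq\tfrac12\,.
\end{equation}
By Jensen's inequality, these give
$\mu_D^+(S_0)\leq\log(2e^{2c+\gamma})\leq10c+13$.

\smallskip\noindent\emph{First inequality.}
Condition $Q(\,\cdot\mid\phi\geq0)$ on the heights $\eta\geq0$ in
$\bbT\setminus D$. The density of the resulting law with respect to $\mu_D^+$ is
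proportional to
$$
\exp\Bigl(\frac{\gamma}{\abs\bbT}\sum_{u\in D}\phi_u
+\sum_{u\in D,\;v\notin D,\;u\sim v}
\bigl[\Psi(\phi_u)-\Psi(\phi_u-\eta_v)\bigr]\Bigr)\,.
$$
By convexity, both this density and
$S_0=\sum_{u\in D,\,u\sim0}\Psi'(\phi_u)$ are non-decreasing, and
$0\leq S_0\leq S$ when $\phi\geq0$. By FKG, the conditional mean of $S$ is at
least $\mu_D^+(S_0)$. Now average over $\eta$.

\smallskip\noindent\emph{Second inequality.}
Let $g$ equal $0$ at the origin and $1$ elsewhere. Subtracting $g$ changes only
the four gradients at the origin, so Taylor's formula gives
$$
U_0(\phi-g)\leq U_0(\phi)-S+2c+\gamma\,.
$$
Hence $e^Se^{-U_0(\phi)}\leq e^{2c+\gamma}e^{-U_0(\phi-g)}$, and we integrate
over $\phi$.

\smallskip\noindent\emph{Third inequality.}
Fix $z\neq0$, and let $h_u=\sum_{j=1}^{\abs u\wedge\abs z}1/j$, so that $h_0=0$
and $h_z\geq\log(1+\abs z)$. Fewer than $8j$ bonds join $\{\abs u=j-1\}$ to
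$\{\abs u=j\}$, whence $\sum_{\bk{u,v}}(h_u-h_v)^2\leq8h_z$. Using
$\Psi(s+r)+\Psi(s-r)\leq2\Psi(s)+cr^2$ on each bond, we find
$$
U_0(\phi+h)+U_z(\phi-h)\leq2U_0(\phi)+8c\,h_z+\gamma\phi_z-\gamma h_z\,.
$$
If $\phi_z<0$, the right-hand side is at most $2U_0(\phi)-12h_z$. By the
Cauchy--Schwarz inequality, and since $e^{-U_0}$ and $e^{-U_z}$ both have
integral $Z$,
$$
Q(\phi_z<0)\leq\frac{e^{-6h_z}}{Z}
\int e^{-\frac12U_0(\phi+h)}\,e^{-\frac12U_z(\phi-h)}\dd\phi
\leq e^{-6h_z}\leq(1+\abs z)^{-6}.
$$
There are $8j$ sites with $\abs z=j$ for $1\leq j\leq R$. So the probability
that some height is negative is at most
$$
\sum_{j\geq1}8j\,(1+j)^{-6}\leq8\sum_{k\geq2}k^{-5}
\leq8\Bigl(\frac1{32}+\frac1{64}\Bigr)<\frac12\,.
$$
This proves \eqref{eq_three}, the lemma and Theorem~\ref{thm_delta}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDG} E.~Bolthausen, J.-D.~Deuschel, G.~Giacomin,
\emph{Entropic repulsion and the maximum of the two-dimensional harmonic
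crystal}, Ann. Probab. 29 (2001), 1670--1692.

\bibitem{BDZ} E.~Bolthausen, J.-D.~Deuschel, O.~Zeitouni,
\emph{Absence of a wetting transition for a pinned harmonic crystal in
dimensions three and larger}, J. Math. Phys. 41 (2000), 1211--1223.

\bibitem{CV} P.~Caputo, Y.~Velenik,
\emph{A note on wetting transition for gradient fields},
Stochastic Process. Appl. 87 (2000), 107--113. We refer to the version
arXiv:math/9909057.

\bibitem{Chalker} J.~T.~Chalker,
\emph{The pinning of an interface by a planar defect},
J. Phys. A 15 (1982), L481--L485.

\bibitem{DMRR} F.~Dunlop, J.~Magnen, V.~Rivasseau, P.~Roche,
\emph{Pinning of an interface by a weak potential},
J. Statist. Phys. 66 (1992), 71--98.

\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn, J.~Ginibre,
\emph{Correlation inequalities on some partially ordered sets},
Comm. Math. Phys. 22 (1971), 89--103.

\bibitem{Gi} G.~Giacomin,
\emph{Aspects of statistical mechanics of random surfaces},
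lecture notes, Institut Henri Poincar\'e, 2001.

\bibitem{GL} G.~Giacomin, H.~Lacoin,
\emph{Disorder and wetting transition: the pinned harmonic crystal in dimension
three or larger}, Ann. Appl. Probab. 28 (2018), 577--606.

\bibitem{HBL} D.~Henderson, L.~Blum, J.~L.~Lebowitz,
\emph{An exact formula for the contact value of the density profile of a system
of charged hard spheres near a charged wall},
J. Electroanal. Chem. 102 (1979), 315--319.

\bibitem{Pf} C.-E.~Pfister,
\emph{On the symmetry of the Gibbs states in two dimensional lattice systems},
Comm. Math. Phys. 79 (1981), 181--188.

\bibitem{Pr} C.~J.~Preston,
\emph{A generalization of the FKG inequalities},
Comm. Math. Phys. 36 (1974), 233--241.

\bibitem{Ve06} Y.~Velenik,
\emph{Localization and delocalization of random interfaces},
Probab. Surv. 3 (2006), 112--169.

\bibitem{Ve09} Y.~Velenik,
\emph{Wetting of gradient fields: pathwise estimates},
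Probab. Theory Related Fields 143 (2009), 379--399; arXiv:0706.1632.
\end{thebibliography}
\end{document}
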